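\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Esp}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\ML}{\mathrm{ML}}

\title{Stability of the stochastic matching model by level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mairesse and Moyal proved that the stochastic matching model on a connected
graph can be made stable exactly when the graph is non-bipartite, that ``Match
the Longest'' has the largest possible stability region, and that on separable
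graphs every policy does. We give a short and elementary proof of their theorem.
Its main step is to count the items that enter and leave the queues above a
given level. This shows that the weighted frequency of queues of length at least
$k$ is at most $\rho^k$, where $\rho<1$ is the load of the model. No flow,
auxiliary policy or Foster--Lyapunov criterion is needed. The same count bounds
the stationary tails, with equality for uniform arrivals on a complete graph.
\end{abstract}

\section{Introduction}

The \emph{matching model} of Mairesse and Moyal \cite{MM} has three ingredients:
\begin{itemize}
\item a graph $G$, which says which classes of items are compatible;
\item a policy $\Phi$, which selects a partner for an incoming item when several
compatible items are waiting;
\item a law $\mu$, from which the classes of the successive items are drawn
independently.
\end{itemize}
The model is \emph{stable} when the waiting items form a positive recurrent
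Markov chain. For this, every independent set of $G$ must have smaller mass than
its neighborhood, a requirement called $\Ncond$. The main theorem of \cite{MM}
is Theorem~\ref{th:main} below. Its difficult part is that $\Ncond$ is also
sufficient under the policy ``Match the Longest'' (ML).

The proof in \cite{MM} passes to the bipartite double cover of $G$ and applies
two theorems of Bu\v{s}i\'c, Gupta and Mairesse \cite[Theorems 4.2 and 7.1]{BGM}.
The second of these uses network flows to build an auxiliary randomized policy,
bounds the drift of a quadratic Lyapunov function under that policy, and
transfers the bound to ML.

The work closest to ours is that of Jonckheere, Moyal, Ram\'irez and
Soprano-Loto \cite{JMRS}, continued in \cite{SJM}. In a more general setting,
they bound the quadratic drift directly, by ranking the queues and applying
$\Ncond$ to nested sets of long queues, and conclude with the Foster--Lyapunov
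criterion. We too apply $\Ncond$ to sets of long queues, and that idea is theirs.

Other policies are also known to be stable under $\Ncond$. For ``First Come,
First Matched'' this follows from a product formula \cite{MBM,Comte}. The recent
results on hypergraphs \cite{Mathieu,NB} rest on convex duality, and \cite{NB}
contains a proof without the Foster--Lyapunov criterion. Their policies postpone
feasible matches, which the present model forbids. None of these four arguments
addresses the stability of ML.

\medskip

{\bf Content.} We prove the whole theorem from scratch. The argument for ML
(Section~\ref{sec:stab}) is as follows. Fix a level $k$. An arrival can
\emph{add} an item above level $k$ only if its class has at least $k$ items
waiting. It must \emph{remove} an item above level $k$ if a neighboring class
has at least $k+1$. There are no more removals than additions, and by $\Ncond$
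the neighborhood of a set of non-empty queues outweighs that set by a fixed
factor. So each level is occupied less often than the one below, by that factor.

This replaces the estimate of the quadratic drift by a one-step recursion. It
also gives an explicit tail bound (Section~\ref{sec:tails}). Balancing the
crossings of a level is a classical device, familiar from the $M/M/1$ queue and
from the tail recursion for the supermarket model \cite{VDK,Mitz}. Our
contribution is the observation that it suffices for ML on an arbitrary graph.
The remaining steps use known ideas, which are credited where they appear.

\medskip

{\bf Convention.} Throughout, $G=(\V,\E)$ is a finite, simple, connected graph
with at least two vertices. (With one vertex nothing is ever matched, and the
results are trivial.) For $A\subset\V$, the set $\E(A)$ consists of the vertices
having a neighbor in $A$, and $\E(i)=\E(\{i\})$. Independent sets are non-empty
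by definition, and $\mathbb I$ is their collection. Every probability $\mu$ on
$\V$ is assumed to have full support. The number of letters $i$ in a word $u$ is
$|u|_i$, the empty word is $\mathbf 0$, and $x^+=\max(x,0)$.

\section{The matching model}

Items arrive at times $n=0,1,\dots$, and their classes $v_0,v_1,\dots$ are
i.i.d.\ with law $\mu$. The waiting items are recorded as a word in
\[
\U=\{\text{words over $\V$ containing no two letters that are neighbors in }G\}.
\]
A \emph{policy} is a map $\Phi:\U\times\V\to\U$ of the following kind. If $u$
has no letter in $\E(v)$, then $\Phi(u,v)=uv$. Otherwise $\Phi(u,v)$ is $u$ with
one such letter erased, and the erased item is \emph{matched} with the incoming
one. The buffer evolves by
\[
U_0=\mathbf 0,\qquad U_{n+1}=\Phi(U_n,v_n).
\]
This Markov chain is irreducible: the arrival of the letters of $u$ leads from
$\mathbf 0$ to $u$, and a non-empty word is shortened by the arrival of a
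neighbor of one of its letters. Hence $(G,\Phi,\mu)$ is stable if and only if
\[
T=\inf\{n\ge1: U_n=\mathbf 0\}
\]
has finite mean.

We use two facts from probability. First, if a random set $A\subset\V$ is
determined by $v_0,\dots,v_{n-1}$, then by independence
\begin{equation}\label{eq:indep}
\Prob(v_n\in A)=\Esp[\mu(A)].
\end{equation}
Second, for an irreducible chain on a countable space and any finite set $F$ of
states, the ergodic theorem \cite[Theorem 1.10.2]{Norris} and bounded
convergence give
\begin{equation}\label{eq:ergodic}
\lim_{N\to\infty}\frac1N\sum_{n<N}\Prob(U_n\in F)=
\begin{cases}
\pi(F)&\text{if the chain is positive recurrent,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\pi$ is the stationary law.

\begin{example}\label{ex:complete}
On the complete graph $K_p$, a non-empty buffer is a word $i^\ell$ made of
$\ell$ copies of one letter. It becomes $i^{\ell+1}$ if the next item has class
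$i$, and $i^{\ell-1}$ otherwise. In particular, there is only one policy.
\end{example}

\section{A structural property of the matching graph}

Let $\Ncond(G)$ be the set of probabilities $\mu$ such that
\[
\boxed{\quad\mu(\I)<\mu(\E(\I))\quad\text{for all }\I\in\mathbb I.\quad}
\]
Equivalently, the \emph{load}
\[
\rho=\max_{\I\in\mathbb I}\frac{\mu(\I)}{\mu(\E(\I))}
\]
is less than $1$. By definition of $\rho$,
\begin{equation}\label{eq:rho}
\mu(A)\le\rho\,\mu(\E(A))\qquad\text{whenever $A$ is independent or empty.}
\end{equation}

\begin{example}\label{ex:ncond}
The independent sets of $K_p$ are the singletons. So $\mu\in\Ncond(K_p)$ if and
only if $\mu(i)<1-\mu(i)$ for every $i$.
\end{example}

The next statement is \cite[Theorem 1]{MM}. The use of the degrees to prove it
is due to Begeot, Marcovici, Moyal and Rahme \cite[Proposition 1]{BMMR}.

\begin{theorem}\label{th:graph}
The set $\Ncond(G)$ is non-empty if and only if $G$ is non-bipartite.
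\end{theorem}

\begin{proof}
If $G$ is bipartite with sides $\V_1$ and $\V_2$, any $\mu\in\Ncond(G)$ would
satisfy $\mu(\V_1)<\mu(\V_2)<\mu(\V_1)$, which is absurd.

If $G$ is non-bipartite, take $\mu(i)$ proportional to the degree of $i$, and
let $\I\in\mathbb I$. Every edge with an end in $\I$ has its other end in
$\E(\I)$, so $\mu(\I)\le\mu(\E(\I))$. Equality would mean that, conversely,
every edge with an end in $\E(\I)$ has its other end in $\I$. Since $G$ is
connected, it would then be bipartite with sides $\I$ and $\E(\I)$. So the
inequality is strict.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Match the Longest}

Call $|u|_i$ the length of \emph{queue} $i$ in state $u$. Under ML, an item of
class $v$ that finds compatible items is matched with an item from a longest
queue among those of $\E(v)$. In \cite{MM}, ties are broken by a fixed order on
$\V$. Here ML stands for any policy with this property, however it breaks ties.

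\subsection{The results}

We begin with the necessity of $\Ncond$, which is \cite[Proposition 2]{MM}. As
there, we compare the arrivals in $\I$ and in $\E(\I)$. Doing so over one
excursion, in the manner of Wald's identity, avoids treating the critical case
separately.

\begin{proposition}\label{pr:nec}
If $(G,\Phi,\mu)$ is stable, then $\mu\in\Ncond(G)$.
\end{proposition}

\begin{proof}
Let $\I\in\mathbb I$. The first $T$ items are matched among themselves, and each
one with class in $\I$ has its own partner with class in $\E(\I)$. On the event
$\{v_0\in\I\}$ we have $v_0\notin\E(\I)$, and therefore
\[
1+\#\{1\le n<T: v_n\in\I\}\ \le\ \#\{1\le n<T: v_n\in\E(\I)\}.
\]
Integrate over this event. For $n\ge1$, the event $\{v_0\in\I,\ T>n\}$ is
independent of $v_n$. With
$t=\sum_{n\ge1}\Prob(v_0\in\I,\ T>n)\le\Esp[T]<\infty$, we obtain
\[
\mu(\I)+t\,\mu(\I)\le t\,\mu(\E(\I)).
\]
As $\mu(\I)>0$, this forces $\mu(\I)<\mu(\E(\I))$.
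\end{proof}

Following \cite{MM}, call $G$ \emph{separable of order $p$} if it is complete
$p$-partite: its vertices are split into non-empty parts $\I_1,\dots,\I_p$, and
two vertices are neighbors exactly when they lie in different parts.

\begin{theorem}[{\cite[Theorem 2]{MM}}]\label{th:main}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] $G$ is non-bipartite if and only if $(G,\Phi,\mu)$ is stable for some
policy $\Phi$ and some $\mu\in\Ncond(G)$.
\item[(b)] If $G$ is non-bipartite, then $(G,\ML,\mu)$ is stable for every
$\mu\in\Ncond(G)$.
\item[(c)] If $G$ is separable of order $p\ge3$, then $(G,\Phi,\mu)$ is stable
for every policy $\Phi$ and every $\mu\in\Ncond(G)$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{pr:nec}, the restriction $\mu\in\Ncond(G)$ may be dropped in
(a), and the stability regions in (b) and (c) are exactly $\Ncond(G)$.

\begin{proof}
We start with (b). Let $\mu\in\Ncond(G)$, so that $\rho<1$. For $k\ge0$, put
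\[
A_n^k=\{i\in\V:|U_n|_i\ge k\},\qquad R_n^k=\sum_{i\in\V}\bigl(|U_n|_i-k\bigr)^+ .
\]
Thus $R_n^k$ is the number of items above level $k$. At time $n$:
\begin{itemize}
\item it can increase, by one, only if $v_n\in A_n^k$, since the new item must
join a queue of length at least $k$;
\item it does decrease by one if $v_n\in\E(A_n^{k+1})$, since ML then shortens a
queue of length at least $k+1$.
\end{itemize}
As $R_0^k=0$ and $R_N^k\ge0$, we have for every $N\ge1$
\begin{equation}\label{eq:count}
\#\{n<N: v_n\in\E(A_n^{k+1})\}\ \le\ \#\{n<N: v_n\in A_n^k\}.
\end{equation}

Fix $N$ and set $s_k=\frac1N\sum_{n<N}\Esp[\mu(A_n^k)]$. The classes in
$A_n^{k+1}$ are all present in the buffer, so this set is independent or empty.
Applying \eqref{eq:rho}, and then taking expectations in \eqref{eq:count} by
means of \eqref{eq:indep}, we get
\begin{equation}\label{eq:rec}
s_{k+1}\ \le\ \frac{\rho}{N}\sum_{n<N}\Esp\bigl[\mu(\E(A_n^{k+1}))\bigr]
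\ \le\ \rho\,s_k .
\end{equation}
Since $s_0=1$, it follows that $s_k\le\rho^k$, whatever $N$ is.

Let $m=\min_i\mu(i)$ and choose $k$ with $\rho^k<m$. Let $F$ be the finite set
of states in which all queues are shorter than $k$. If $U_n\notin F$, then
$\mu(A_n^k)\ge m$. Hence, for all $N$,
\[
\frac1N\sum_{n<N}\Prob(U_n\in F)\ \ge\ 1-\frac{\rho^k}{m}\ >\ 0 .
\]
By \eqref{eq:ergodic} the chain is positive recurrent, which proves (b).

Statement (a) follows. If $G$ is non-bipartite, Theorem~\ref{th:graph} provides
some $\mu\in\Ncond(G)$, and (b) applies. If $G$ is bipartite, then $\Ncond(G)$
is empty.

For (c), replace the class of every item by the index of its part. Two items are
compatible exactly when their indices differ. So, whatever $\Phi$ is, the
relabelled buffer follows the model of Example~\ref{ex:complete}, with arrival
law $\nu(j)=\mu(\I_j)$, and it has the same return time $T$. We have
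$\nu(j)<\mu(\E(\I_j))=1-\nu(j)$, so $\nu\in\Ncond(K_p)$ by
Example~\ref{ex:ncond}. The only policy on $K_p$ is ML, and (b) gives
$\Esp[T]<\infty$.
\end{proof}

\begin{remark}
The Lyapunov function of \cite{BGM,JMRS,SJM} is the sum of the squared queue
lengths, and it decomposes as
$\sum_i|U_n|_i^2=R_n^0+2\sum_{k\ge1}R_n^k$. Those proofs thus handle all levels
at once, and need a negative drift. Above, the levels are taken one at a time,
and the non-negativity of $R_n^k$ is enough.
\end{remark}

\section{Stationary tails and the model of Example \ref{ex:complete}}
\label{sec:tails}

The proof of Theorem~\ref{th:main} is complete, and this section records a
by-product. An exponential Lyapunov function, with a sufficiently small
exponent, is constructed in \cite{JMRS}. The recursion \eqref{eq:rec} gives an
explicit decay rate, which to our knowledge is new.

\begin{proposition}\label{pr:tail}
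Let $\mu\in\Ncond(G)$ and let $\pi$ be the stationary law of $(G,\ML,\mu)$. Then
\[
\sum_{i\in\V}\mu(i)\,\pi\{u:|u|_i\ge k\}\ \le\ \tfrac12\,\rho^k
\qquad\text{for all }k\ge1.
\]
Equality holds for all $k\ge1$ when $G=K_p$, $p\ge3$, and $\mu$ is uniform.
\end{proposition}

\begin{proof}
A match occurs at time $n$ exactly when $v_n\in\E(A_n^1)$, and $N$ items give at
most $N/2$ matches. By \eqref{eq:indep} and \eqref{eq:rho} we get
$s_1\le\rho/2$, hence $s_k\le\rho^k/2$ by \eqref{eq:rec}. Now
\[
s_k=\sum_{i\in\V}\mu(i)\sum_{u:\,|u|_i\ge k}\ \frac1N\sum_{n<N}\Prob(U_n=u),
\]
and the bound follows as $N\to\infty$, by \eqref{eq:ergodic} and Fatou's lemma.

For the uniform law on $K_p$ we have $\rho=1/(p-1)$. The chain of
Example~\ref{ex:complete} moves from $i^\ell$ to $i^{\ell+1}$ with probability
$1/p$, and back with probability $(p-1)/p$. The weights
\[
\pi(\mathbf 0)=\tfrac12(1-\rho),\qquad
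\pi(i^\ell)=\tfrac12(1-\rho)\rho^\ell\quad(\ell\ge1)
\]
satisfy detailed balance, and their sum is $(1-\rho+p\rho)/2=1$. Thus
$\pi\{u:|u|_i\ge k\}=\rho^k/2$ for each $i$.
\end{proof}

\end{document}
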